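\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pin}{p_{\mathrm{in}}}
\newcommand{\pout}{p_{\mathrm{out}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\dv}{div}

\title{Recovery of Sound Speed and Source in Thermoacoustic Tomography with a Thin Coating}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
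We prove that one thermoacoustic measurement determines both the sound speed and the initial pressure when the body is surrounded by a suitable coating. The coating is a smooth perturbation of the background speed. It can be taken arbitrarily small in $C^\infty$ and supported in an arbitrarily thin spherical shell. In each dimension $d\ge2$, a single coating works for all bounded measurable sound speeds and all non-zero initial pressures. No sign, symmetry, smallness, non-trapping or genericity condition is placed on the unknowns.
\end{abstract}

\section{Introduction}

The purpose of this paper is to show that the uniqueness question for the sound speed in thermoacoustic tomography (TAT) has an unconditional positive answer after an arbitrarily small, compactly supported change of the medium around the body. In TAT the pressure solves
\begin{align}\label{wave}
\partial_t^2u-c^2(x)\Delta u&=0\quad\text{in }\R^d\times\R_+,\\ \nonumber
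u(x,0)=f(x),\quad \partial_tu(x,0)&=0,
\end{align}
where $f$ is supported in a body $D$ and $c$ is known outside $D$. The pressure is recorded on a closed surface around $D$. When $c$ is known everywhere the record determines $f$; see \cite{SU09}. The question, raised in \cite{HKN}, is whether a non-zero record also determines $c$.

Finch and Hickmann \cite{FH} observed that if two speeds produce the same non-zero data, then they have a continuum of interior transmission eigenvalues. They deduced uniqueness, in odd dimensions and for non-trapping speeds, when the speeds are ordered or are both radial. Later results also restrict the unknowns. Liu and Uhlmann \cite{LU} and Knox and Moradifam \cite{KM} assume harmonicity or independence of one variable, Kian and Uhlmann \cite{KU} assume local monotonicity, Kian and Liu \cite{KL} treat classes of piecewise constant speeds, and Moradifam \cite{Mor} assumes a relation between $c$ and $f$. Feizmohammadi \cite{Fei} treats one space dimension. Stefanov and Uhlmann recover $c$ under geometric hypotheses when $f$ is known and non-degenerate \cite{SU13a}, and they show that the linearized joint problem is unstable \cite{SU13b}. Knox and Moradifam expected uniqueness to hold in general. Two difficulties stand in the way. Describing the transmission spectrum without conditions on the contrast is a long-standing problem \cite{CV}. Moreover, a known source placed beside the inhomogeneity already gives a near-field form of the fixed angle inverse scattering problem; see \cite{ORS}.

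We leave the unknowns free and modify the background instead. Fix a ball $D$ and any thin concentric shell outside it. We find a smooth function $q$, supported in the shell and as small as we please, with the following property. Among all speeds with $c^{-2}=1+q$ outside $D$, every non-zero record determines $c$ and $f$ (Theorem \ref{main}). Inside $D$ the speed need only be measurable and bounded above and below. The equation is still (\ref{wave}), on all of $\R^d$, with $c=1$ outside a compact set. We know of no earlier uniqueness theorem for this equation in dimension $d\ge2$ that covers all speeds and all sources in the body. We do not settle the case $q=0$.

As in \cite{FH}, we start from the solutions of the interior transmission problem given by equal data. We do not study the transmission spectrum. Instead we continue these solutions to complex frequencies and look at their poles. The coating has two layers. The outer one is radial, and for a sparse sequence of degrees $L$ it creates on the order of $L$ resonances of angular momentum $L$, at distance comparable to $L$ from the real frequencies. These lie near the curve that carries the zeros of Hankel functions \cite{Olv}; resonances of this kind for radial potentials were studied by Zworski \cite{Zw}. The inner layer scatters a small part of every wave from the body into degree $L$. If two different speeds gave the same data, a certain pairing of two such waves would be exponentially small at all these resonances. That would delay the first arrival of one of the waves by a fixed time, which is a contradiction.

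There are precedents for designing an experiment so that one record suffices. Helin, Lassas and Oksanen \cite{HLO} design the source, and scatterers are known to improve time reversal \cite{DRF}. Here the source is unknown and arbitrary.

\section{Background and Notation}

Let $d\ge2$, let $B$ be the open unit ball and $S$ the unit sphere, and write $x=r\theta$ with $\theta\in S$. After a dilation the shell is centred on $S$. Thus $D=\{r<r_0\}$ with $r_0<1$. We fix any $0<\eps<(1-r_0)/2$ and put
\[
A=\{1-2\eps<r<1+2\eps\}.
\]
The detectors lie on the boundary of a smooth bounded domain $\Omega\supseteq D$. They may be inside or outside the coating.

\begin{definition}
A \emph{coating} is a real function $q\in C^\infty(\R^d)$ such that
\begin{itemize}
\item[i)] $|q|<1/2$,
\item[ii)] $q$ is supported in $\{1-\eps\le r\le1\}\cup\{1+\eps/2\le r\le1+\eps\}$,
\item[iii)] $q$ is radial for $r\ge1$.
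\end{itemize}
We write $\mathscr Q$ for the set of coatings, with the $C^\infty$ topology.
\end{definition}

The set $\mathscr Q$ is open in a Fr\'echet space, so it is a Baire space. It contains $0$.

\begin{definition}
An \emph{acoustic profile with coating $q$} is a measurable function $c$, bounded above and below by positive constants, with $c^{-2}=1+q$ outside $D$. Its \emph{thermoacoustic map} is
\[
\mathcal L_cf=u|_{\partial\Omega\times\R_+},
\]
where $f\in H^1(\R^d)$ is supported in $\overline D$ and $u$ is the finite energy solution of (\ref{wave}).
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
There is a dense $G_\delta$ set $\mathscr Q_*\subset\mathscr Q$ with the following property. Let $q\in\mathscr Q_*$, and let $c_1,c_2$ be any two acoustic profiles with coating $q$. If $f_1\ne0$ and
\[
\mathcal L_{c_1}f_1=\mathcal L_{c_2}f_2,
\]
then $c_1=c_2$ almost everywhere and $f_1=f_2$.
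\end{theorem}

We work with the Laplace transform in time. Put $n=c^{-2}$ and $P(s)=s^2n-\Delta$. All pairings $\langle\cdot,\cdot\rangle$ are bilinear. The identity
\[
\re\big(\bar s\,\langle P(s)v,\bar v\rangle\big)=\re s\int\big(|s|^2n|v|^2+|\nabla v|^2\big)\,dx
\]
shows that $R(s)=P(s)^{-1}$ exists for $\re s>0$. It is symmetric and holomorphic in $s$, and
\begin{equation}\label{res}
\|R(s)\|_{H^{-1}\to H^1}\le C|s|/\re s,\qquad \re s\ge1.
\end{equation}
The same is true of the Dirichlet problem in any open set. The Laplace transform of $u$ is $sR(s)(nf)$. Let $\gamma$ be the trace on $S$, let $\gamma^*$ be its transpose, and set
\[
G(s)=\gamma R(s)\gamma^* .
\]
Let $\Pi_l$ be the orthogonal projection of $L^2(S)$ onto the spherical harmonics of degree $l$, and put $\nu=\nu_l=l+(d-2)/2$. The modified Bessel functions are denoted by $I_\nu$ and $K_\nu$. Subscripts $1,2$ refer to the profiles $c_1,c_2$.

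The next two lemmas are standard. We include proofs because our speeds are rough.

\begin{lemma}\label{cont}
Let $h\in L^2$ be supported in $\overline D$. Then $v(s)=R(s)h$ continues meromorphically, with values in $H^2_{\mathrm{loc}}$, to the Riemann surface of $\log s$. The continuation solves $P(s)v=h$, and for $r>1+\eps$ the function $\Pi_lv$ is $r^{1-d/2}K_\nu(sr)$ times a spherical harmonic.
\end{lemma}

\begin{proof}
Let $R_0(s)=(s^2-\Delta)^{-1}$. Its kernel continues holomorphically to this surface. We have
\[
v=R_0(s)\big(1+s^2(n-1)R_0(s)\big)^{-1}h,
\]
where the inverse is taken in $L^2(\{r<1+\eps\})$ and exists for $s>0$. The analytic Fredholm theorem gives the continuation. The last assertion follows from the addition theorem for the kernel of $R_0$.
\end{proof}

\begin{lemma}\label{standard}
\begin{itemize}
\item[a)] If $f$ is supported in $\overline D$ and $\gamma R(s)(nf)=0$ for all $s>0$, then $f=0$.
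\item[b)] If two profiles have the same coating and $G_1(s)=G_2(s)$ for all $s>0$, then $n_1=n_2$.
\end{itemize}
\end{lemma}

\begin{proof}
a) The function $R(s)(nf)$ vanishes outside $B$. In $B$ it therefore equals $(s^2+T)^{-1}f$, where $T$ is the Dirichlet realization of $-n^{-1}\Delta$ in $L^2(B,n\,dx)$, and its normal derivative on $S$ is zero. Continue in $s^2$ and take residues. The projection of $f$ on each eigenspace of $T$ then has zero Cauchy data on $S$, so it vanishes by unique continuation.

b) Let $\Psi_i\in H^1(B)$ solve $P_i(s)\Psi_i=0$. Extended by the solution of the exterior Dirichlet problem, it has the form $R_i\gamma^*Y_i$ with $Y_i\in H^{-1/2}(S)$. Since
\begin{equation}\label{second}
R_2-R_1=R_1(P_1-P_2)R_2,
\end{equation}
we get $\int(n_1-n_2)\Psi_1\Psi_2=0$. Letting $s\to0$ with fixed boundary values gives the same identity for harmonic $\Psi_i$. Following Calder\'on \cite{Cal}, take $\Psi_i=e^{x\cdot(i\xi\pm\xi')}$ with $\xi'\perp\xi$ and $|\xi'|=|\xi|$. This shows that the Fourier transform of $n_1-n_2$ vanishes.
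\end{proof}

\section{An Identity from the Interior Transmission Problem}

Outside $B$ the medium is radial. A function $r^{1-d/2}y(r)Y(\theta)$, with $Y$ of degree $l$, solves $P(s)v=0$ there exactly when
\begin{equation}\label{ode}
(ry')'=\Big(\frac{\nu^2}{r}+s^2(1+q)r\Big)y,\qquad r\ge1.
\end{equation}
For $\re s>0$ let $y_l^\pm$ be the solutions which for $r\ge1+\eps$ are given by
\[
y_l^+=K_\nu(sr),\qquad y_l^-=K_\nu(sr)+\omega_lI_\nu(sr),\qquad \omega_l=-i\pi e^{i\pi\nu}.
\]
By \cite[10.34.2]{DLMF}, the second expression equals $e^{i\pi\nu}K_\nu(e^{i\pi}sr)$. The function
\[
F_l(s)=y_l^+(1)\,y_l^-(1)/\omega_l
\]
is holomorphic for $\re s>0$. With $W(y,z)=yz'-y'z$ we have $rW(y_l^+,y_l^-)=\omega_l$. Hence, where $F_l\neq0$,
\begin{equation}\label{jump}
\frac1{F_l}=\frac{(y_l^-)'(1)}{y_l^-(1)}-\frac{(y_l^+)'(1)}{y_l^+(1)}.
\end{equation}
Whenever $\inf_l|F_l(s)|>0$, we define a bounded operator on $L^2(S)$ by
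\[
J(s)=\sum_lF_l(s)^{-1}\Pi_l .
\]
It is the difference of the incoming and outgoing exterior Dirichlet-to-Neumann maps, and it depends only on the coating.

\begin{definition}
A \emph{radiated field} for a profile $c$ is a function $v(s)=R(s)h(s)$, where $h$ is holomorphic in $\re s>0$ with values in $H^{-1}(\R^d)$, is supported in $\overline D$, and is polynomially bounded for $\re s\ge1$.
\end{definition}

\begin{proposition}\label{identity}
Let $c_1,c_2$ have the same coating, and suppose $\mathcal L_{c_1}f_1=\mathcal L_{c_2}f_2$. For $Y\in L^2(S)$ put
\[
a(s)=\gamma R_1(s)(n_1f_1),\qquad b(s)=\big(G_2(s)-G_1(s)\big)Y .
\]
Then $a$ and $b$ are traces of radiated fields for $c_1$. With $G=G_1$ we have
\begin{equation}\label{star}
\big\langle b,\,J(1-GJ)^{-1}a\big\rangle=0
\end{equation}
at every $s$, outside a discrete subset of $\re s>0$, at which $J$ is defined and $\|GJ\|<1$.
\end{proposition}

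\begin{proof}
Put $\Psi=R_2\gamma^*Y$ and $h=(P_1-P_2)\Psi$. Then $b=\gamma R_1h$ by (\ref{second}), and the first assertion follows from (\ref{res}).

Let $v_i=R_i(n_if_i)$. These functions agree on $\partial\Omega$, hence outside $\Omega$, and hence outside $\overline D$ by unique continuation. Their meromorphic continuations also agree there. Away from the poles, set
\[
v_i^-(s)=v_i(e^{i\pi}s),\qquad U_i=v_i^--v_i .
\]
Since $P_i$ is even in $s$,
\[
P_1U_1=0,\qquad P_2U_2=0,\qquad U_1=U_2\ \text{ outside }\overline D.
\]
This is the solution of the interior transmission problem found in \cite{FH}, continued to complex frequency. We have $P_2(U_1-U_2)=-(P_1-P_2)U_1$, and $U_1-U_2$ is supported in $\overline D$. Therefore
\begin{equation}\label{orth}
\langle h,U_1\rangle=-\langle P_2(U_1-U_2),\Psi\rangle=-\langle U_1-U_2,\gamma^*Y\rangle=0 .
\end{equation}

It remains to express $U_1$ in terms of $a$. Put $a^-=\gamma v_1^-$. Let $\tilde v\in H^1(\R^d)$ equal $v_1^-$ in $B$ and solve the exterior Dirichlet problem with data $a^-$ outside $B$. For $r>1$ the components of $v_1^-$ are multiples of $r^{1-d/2}y_l^-$, by Lemma \ref{cont}, and those of $\tilde v$ are multiples of $r^{1-d/2}y_l^+$. By (\ref{jump}), the inner normal derivative of $\tilde v$ on $S$ exceeds the outer one by $Ja^-$. Thus $P_1\tilde v=n_1f_1+\gamma^*Ja^-$, and so
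\[
U_1=R_1\gamma^*Ja^-\quad\text{in }B.
\]
Taking traces gives $a^-=(1-GJ)^{-1}a$. By the symmetry of $R_1$, equation (\ref{orth}) says that $\langle b,Ja^-\rangle=0$.
\end{proof}

We will construct coatings for which (\ref{star}) forces $a\equiv0$ or $b\equiv0$.

\section{Construction of the Coating}

A \emph{probe} is a pair $(\zeta,w)$, where $\zeta=\xi+i\xi'$ with $\xi,\xi'\in\R^d$ orthonormal, and $w\in C^\infty(S)$ is real. It defines a functional on $C(S)$,
\[
\mu(\phi)=\frac1{2\pi}\int_0^{2\pi}(w\phi)(\xi\cos t+\xi'\sin t)\,dt .
\]
For $L\ge1$ let $Q_L$ be the spherical harmonic $(\zeta\cdot\theta)^L$ divided by its $L^2$ norm. Put $Y_L=\re Q_L$, so that $\langle Y_L,Y_L\rangle=1/2$.

\begin{lemma}\label{beam}
For $\phi\in C(S)$ we have $\|\Pi_L(w\phi Y_L)-\mu(\phi)Y_L\|_{L^2}\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
We may take $w=1$. By conjugation, it is enough to prove the statement with $Q_L$ in place of $Y_L$. Put $z=\zeta\cdot\theta$. The measures $|Q_L|^2d\theta$ concentrate on the great circle $|z|=1$, so
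\[
\limsup_{L\to\infty}\|\phi Q_L\|_{L^2}\le\sup_{|z|=1}|\phi| .
\]
It therefore suffices to treat $\phi=1$, $z^m$ and $\bar z^m$ with $m\ge1$. The first case is trivial. The function $z^mQ_L$ is a spherical harmonic of degree $L+m$. Finally, $\bar z^mQ_L$ is a positive multiple of $|z|^{2m}Q_{L-m}$ with norm tending to $1$, so it equals $Q_{L-m}+o(1)$.
\end{proof}

Fix $\psi\in C_0^\infty((0,1))$ with $\psi\ge0$ and $\int\psi=1$.

\begin{definition}
Let $(\zeta,w)$ be a probe and $q_0$ a coating. Let $N\ge1$ and $L\ge e^{N^2}$ be integers, and put $\sigma=L^{-N}$. A coating $q$ is \emph{of type} $(\zeta,w,q_0,N,L)$ if
\[
q=q_0+\pin+\pout+\tilde q,\qquad \sup|\tilde q|<e^{-L^2},
\]
where
\[
\pin=\sigma\,\psi\big(L(1-r)\big)\,w(\theta)Y_L(\theta),\qquad
\pout=\sigma\,\psi\big(L^2(r-r_1)\big).
\]
Here $r_1$ is any radius such that $[r_1-L^{-1/2},r_1+L^{-2}]\subset(1+\eps/2,1+\eps)$ and $q_0=0$ for $r\ge r_1-L^{-1/2}$.
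\end{definition}

The strength of the inner layer is measured by
\[
\kappa=\frac{\sigma}{2L+d-2}\int_0^1r^{L+d-1}\psi\big(L(1-r)\big)\,dr,
\]
which is comparable to $\sigma L^{-2}$. Since $N\le(\log L)^{1/2}$,
\begin{equation}\label{size}
\log(1/\sigma)+\log(1/\kappa)=O\big((\log L)^{3/2}\big).
\end{equation}
The next lemma says that, at low frequency, the component of degree $L$ of any wave comes from single scattering by $\pin$.

\begin{lemma}\label{inner}
There is a number $L_0=L_0(\zeta,w,q_0,N)$ with the following property. Let $q$ be of type $(\zeta,w,q_0,N,L)$ with $L\ge L_0$, and let $\re s\ge2$ and $|s|\le2(\log L)^2$. If $v\in C^1(\overline A)$ solves $\Delta v=s^2(1+q)v$ in $A$, then
\[
\big\|\kappa^{-1}\Pi_L\gamma v+s^2\,\Pi_L(wY_L\gamma v)\big\|_{L^2(S)}\le L^{-1/4}\|v\|_{C^1(\overline A)} .
\]
\end{lemma}

\begin{proof}
Assume $\|v\|_{C^1}=1$. In this proof $\lesssim$ hides a factor $C(\log L)^C$, where $C$ depends only on $\zeta,w,q_0,N$ and the fixed data $d,\eps,\psi$.

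Put $n_0=1+q_0$, and let $v_1\in H^1_0(A)$ solve
\[
(s^2n_0-\Delta)v_1=-s^2(q-q_0)v .
\]
Since $\|q-q_0\|_{L^2}\lesssim\sigma L^{-1/2}$, estimate (\ref{res}) and the trace inequality give
\begin{equation}\label{v1}
\sup_r\|v_1(r\,\cdot)\|_{L^2(S)}\lesssim\|v_1\|_{H^1}\lesssim\sigma L^{-1/2}.
\end{equation}
The function $v_0=v-v_1$ solves $\Delta v_0=s^2n_0v_0$, whose coefficient $n_0$ is smooth and independent of $L$. Fix a radial $\chi\in C_0^\infty(A)$ equal to $1$ for $|r-1|\le\eps$. Interior regularity gives $\|\chi n_0v_0\|_{C^{N+1}}\lesssim1$. Hence
\begin{equation}\label{v0}
\sup_r\|\Pi_L(\chi n_0v_0)(r\,\cdot)\|_{L^2(S)}\lesssim L^{-N-1}=\sigma/L .
\end{equation}

Let $k(r)=r^L$ for $r\le1$ and $k(r)=r^{2-d-L}$ for $r\ge1$. For $Y$ of degree $L$ we have $\Delta(kY)=-(2L+d-2)\gamma^*Y$. Therefore
\[
(2L+d-2)\,\Pi_L\gamma v=-\int k(r)\,\Pi_L\big[\Delta(\chi v)\big](r\,\cdot)\,r^{d-1}dr .
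\]
We insert the decomposition
\[
\Delta(\chi v)=s^2\pin v+s^2\chi n_0(v_0+v_1)+\big\{s^2(\pout+\tilde q)v+[\Delta,\chi]v\big\}.
\]
The terms in braces contribute an amount exponentially small in $L$, because each of them is either exponentially small or supported at a fixed distance from $S$. The integral of $k$ over $[1-2\eps,1+2\eps]$ is $O(1/L)$. So the middle term contributes $\lesssim\sigma L^{-3/2}$, by (\ref{v1}) and (\ref{v0}). In the first term we may replace $v(r\theta)$ by $v(\theta)$, with an error $\lesssim\sigma L^{-2}$. What remains is $-(2L+d-2)\kappa s^2\Pi_L(wY_L\gamma v)$.

Since $(2L+d-2)\kappa$ is comparable to $\sigma/L$, the norm in the lemma is $\lesssim L^{-1/2}$. This is at most $L^{-1/4}$ for large $L$.
\end{proof}

Choose a countable set of probes that is dense when $w$ is given the uniform norm. Let $(\zeta_j,w_j)_{j\ge1}$ be a sequence in which each of them occurs infinitely often.

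\begin{definition}
Let $\mathscr Q_j$ be the set of coatings of type $(\zeta_j,w_j,q_0,N,L)$ for some $q_0\in\mathscr Q$, some $N\ge j$ and some $L\ge L_0(\zeta_j,w_j,q_0,N)$. Put $\mathscr Q_*=\bigcap_j\mathscr Q_j$.
\end{definition}

\begin{proposition}
The set $\mathscr Q_*$ is a dense $G_\delta$ in $\mathscr Q$.
\end{proposition}

\begin{proof}
Each $\mathscr Q_j$ is open, because the inequality for $\tilde q$ is strict. A coating vanishes to infinite order at $r=1+\eps$, so the coatings $q_0$ that vanish near this sphere are dense. Given such a $q_0$ and an integer $m$, fix a radius $r_1\in(1+\eps/2,1+\eps)$ beyond the support of $q_0$, and fix $N>\max(j,2m+d)$. Then
\[
\|\pin+\pout\|_{C^m}\le CL^{2m+d-N}\to0\qquad(L\to\infty),
\]
and $q_0+\pin+\pout\in\mathscr Q_j$ for large $L$. So $\mathscr Q_j$ is dense, and Baire's theorem applies.
\end{proof}

Nothing in this construction refers to the speed or the source in $D$.

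\section{Resonances of the Radially Symmetric Layer}

We now show that the outer layer produces many poles of $J$ in degree $L$, near which all other degrees are negligible.

\begin{lemma}\label{outer}
There is $\delta_0\in(0,1)$, depending only on $d,\eps,\psi$, with the following property. Let $q$ be of type $(\zeta,w,q_0,N,L)$ with $L\ge1/\delta_0$. For each integer $0\le m\le\delta_0L$ there are a simply connected domain
\[
V_m\subset\Sigma:=\{s:\ |\arg s|\le\pi/8,\ \ L/4\le|s|\le L\},
\]
a Jordan curve $\Gamma_m\subset V_m$, and a point $s_m$ inside $\Gamma_m$, such that
\begin{itemize}
\item[i)] $|F_l|\ge e^{\delta_0L}$ on $V_m$ for all $l\ne L$,
\item[ii)] $|F_L|\ge e^{\delta_0L}$ on $\Gamma_m$, and $F_L(s_m)=0$,
\item[iii)] $\delta_0|m-m'|\le|s_m-s_{m'}|\le|m-m'|/\delta_0$.
\end{itemize}
\end{lemma}

The proof uses the uniform asymptotics of Bessel functions. Put
\[
\lambda=\sqrt{\nu^2+z^2},\qquad \Phi(\nu,z)=\lambda-\nu\arsinh(\nu/z).
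\]
As $|z|\to\infty$ with $|\arg z|\le\pi/8$, uniformly in $l\ge0$,
\begin{equation}\label{debye}
I_\nu(z)\sim\frac{e^{\Phi}}{\sqrt{2\pi\lambda}},\qquad
K_\nu(z)\sim\sqrt{\frac\pi{2\lambda}}\,e^{-\Phi},\qquad
\frac{zI_\nu'(z)}{I_\nu(z)}\sim-\frac{zK_\nu'(z)}{K_\nu(z)}\sim\lambda .
\end{equation}
For large $\nu$ these are Olver's expansions \cite[\S10.41(ii),(iii)]{DLMF}. For the finitely many remaining $\nu$ they follow from \cite[\S10.40(i)]{DLMF}. Note that
\begin{equation}\label{dphi}
\partial_z\Phi=\lambda/z,\qquad \partial_\nu\Phi=-\arsinh(\nu/z).
\end{equation}
In this sector $|\arg\lambda|\le\pi/8$, and $\re\lambda$ is comparable to $\nu+|z|$.

\begin{proof}[Proof of Lemma \ref{outer}]
Let $s\in\Sigma$. The constants $C,\delta>0$ and the terms $o(1)$ as $L\to\infty$ are uniform in $s$, $l$ and $q$. We abbreviate $I(r)=I_\nu(sr)$ and $K(r)=K_\nu(sr)$. The proof has three steps.

\emph{Step 1: the reflection coefficient.} Let $\varphi$ solve (\ref{ode}) with $\varphi(1)=0$ and $\varphi'(1)=1$. Then
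\[
r\varphi'\bar\varphi=\int_1^r\Big(|\varphi'|^2+\Big(\frac{\nu^2}{t^2}+s^2(1+q)\Big)|\varphi|^2\Big)t\,dt .
\]
So for $r>1$ we have $\varphi\ne0$, and $Z=r\varphi'/\varphi$ satisfies $|\arg Z|\le\pi/4$. In particular $|\varphi|$ is increasing.

Put $\alpha=rW(K,\varphi)$ and $\beta=-rW(I,\varphi)$, so that $\varphi=\alpha I+\beta K$. By (\ref{debye}) at $z=sr$,
\[
\alpha=K\varphi\,\big(Z+\lambda(1+o(1))\big),\qquad
\beta=-I\varphi\,\big(Z-\lambda(1+o(1))\big).
\]
Both $Z$ and $\lambda$ have argument at most $\pi/4$ in absolute value. Hence $\alpha\ne0$, and $\rho=\beta/\alpha$ satisfies
\begin{equation}\label{apriori}
|\rho K/I|\le C\qquad(1<r\le1+\eps).
\end{equation}
Equation (\ref{ode}) gives
\begin{equation}\label{ric}
\rho'=-s^2qr\,I^2(1+\rho K/I)^2,\qquad
\alpha'/\alpha=s^2qr\,IK(1+\rho K/I).
\end{equation}
Let $\alpha_\infty,\rho_\infty$ be the values at $r=1+\eps$. Every solution $y$ of (\ref{ode}) satisfies $rW(y,\varphi)=y(1)$, so
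\begin{equation}\label{F}
F_l=\alpha_\infty^2(1-\omega_l\rho_\infty)/\omega_l .
\end{equation}

\emph{Step 2: the reflection comes from $\pout$.} Define
\[
X_l(s)=\omega_l\,\sigma r_1(s/L)^2I_\nu(sr_1)^2 .
\]
We claim that
\begin{equation}\label{claim}
1-\omega_l\rho_\infty=1+X_l+o(1+|X_l|),\qquad |\alpha_\infty^2X_l|\ge e^{\delta L}.
\end{equation}

Consider the first statement. If $l>L^{3/2}$, then $\rho_\infty$ and $X_l$ are both $o(1)$, by (\ref{debye}) and (\ref{apriori}). Suppose $l\le L^{3/2}$, and put $r_*=r_1-L^{-1/2}$. By (\ref{debye}), (\ref{dphi}) and (\ref{apriori}),
\[
|\rho(r_*)|\le CL^{3/2}|I(r_*)|^2\le Ce^{-\delta\sqrt L}|I(r_1)|^2 ,
\]
which is $o(\sigma|I(r_1)|^2)$ by (\ref{size}). For $r\ge r_*$ we have $q=\pout+\tilde q$. On $[r_*,r_1+L^{-2}]$ we have $|I|\le C|I(r_1)|$, so (\ref{apriori}) and (\ref{ric}) give $|\rho|\le C\sigma|I(r_1)|^2$ there. On the support of $\pout$ we have $I=(1+o(1))I(r_1)$ and $IK=O(1/L)$, and therefore $\rho K/I=o(1)$. Integrating (\ref{ric}) again gives
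\[
\rho(r_1+L^{-2})=-(1+o(1))\,s^2\sigma L^{-2}r_1I(r_1)^2 .
\]
Beyond this radius $\rho$ changes by at most $Ce^{CL-L^2}$. This proves the first statement.

For the second, (\ref{ric}) gives $\alpha_\infty=(1+o(1))\alpha(r_1)$ for all $l$. Put $r_2=1+\eps/2$. By (\ref{apriori}) and the monotonicity of $|\varphi|$,
\[
C|\alpha_\infty I(r_1)|\ge|\varphi(r_1)|\ge|\varphi(r_2)| .
\]
Since $q=0$ on $[1,r_2]$, we have $\varphi(r_2)=K(1)I(r_2)-I(1)K(r_2)$. Its modulus is at least $e^{\delta L}$, by (\ref{debye}) and (\ref{dphi}). Together with (\ref{size}), this proves (\ref{claim}).

From (\ref{F}) and (\ref{claim}) we obtain the following. For each fixed $\eta>0$ and all large $L$,
\begin{equation}\label{lower}
|F_l(s)|\ge e^{\delta L/2}\quad\text{wherever}\quad |1+X_l(s)|\ge\eta\,(1+|X_l(s)|).
\end{equation}

\emph{Step 3: location of the zeros.} The function $\Phi(1,z)$ has a simple positive zero $z_0=0.66\ldots$, and $\arsinh(1/z_0)=\sqrt{1+z_0^2}>1$. Write $s=\nu_Lz/r_1$, and let $z$ range over a small fixed closed disc about $z_0$. We choose it so that $s\in\Sigma$ for large $L$ and $\re\arsinh(1/z)>1$.

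By (\ref{dphi}), the modulus of $e^{2\Phi}/\lambda$ at the point $sr_1$ decreases with $\nu$. Between $\nu_L$ and $\nu_L\pm1$ it changes by a factor greater than $e^{2+\delta}$. So for large $L$,
\begin{equation}\label{ratio}
|X_l|\ge e^2|X_L|\quad(l<L),\qquad |X_l|\le e^{-2}|X_L|\quad(l>L).
\end{equation}

By (\ref{debye}) and (\ref{size}) there is a holomorphic branch $h$ of $\log X_L$ such that $h/\nu_L\to2\Phi(1,z)$ uniformly on the disc. On a smaller disc, $s\mapsto h(s)$ is therefore injective and bi-Lipschitz with constants independent of $L$, and its image contains a disc of radius $\delta L$ about $0$. For $\delta_0$ small and $0\le m\le\delta_0L$, define
\[
V_m=\{s:|h(s)-(2m+1)\pi i|<1\},\qquad
\Gamma_m=\{s:|h(s)-(2m+1)\pi i|=\tfrac12\}.
\]
On $V_m$ we have $e^{-1}<|X_L|<e$. By (\ref{ratio}), each $l\ne L$ has $|X_l|>e$ or $|X_l|<e^{-1}$ there, and (\ref{lower}) gives i). On $\Gamma_m$ the function $|1+X_L|$ is bounded below by an absolute constant, which gives the inequality in ii). The function $1+X_L$ has a zero inside $\Gamma_m$. By (\ref{claim}) and Rouch\'e's theorem so does $1-\omega_L\rho_\infty$, and we call this zero $s_m$. Property iii) holds because $h$ is bi-Lipschitz.
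\end{proof}

\section{Separation of the Ranges}

We need a lemma from function theory. It says that smallness at the points $s_m$ acts as a fixed time delay at bounded frequencies. Its proof is in the appendix.

\begin{lemma}\label{delay}
Given $\delta_0\in(0,1)$, there is $\tau>0$ with the following property. Let $L$ run through a sequence tending to infinity, and let $\kappa_L\in(0,1]$ satisfy $\log(1/\kappa_L)=o((\log L)^2)$. Let $g_L$ be holomorphic near the half-plane $\re s\ge2$, and suppose that, for a constant $C$,
\begin{itemize}
\item[a)] $|g_L|\le C$ on the half-plane,
\item[b)] $|g_L(s)|\le C\kappa_L$ for $\re s=2$ and $|\im s|\le(\log L)^2$,
\item[c)] $|g_L(s_m)|\le Ce^{-\delta_0L}$ at points $s_m\in\Sigma$, $0\le m\le\delta_0L$, spaced as in Lemma \ref{outer} iii).
\end{itemize}
Then $\limsup_L|g_L(s)|/\kappa_L\le Ce^{-\tau(s-2)}$ for every real $s>2$.
\end{lemma}

\begin{proposition}\label{nondeg}
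Let $c$ be an acoustic profile with coating $q\in\mathscr Q_*$. Let $a,b$ be traces of radiated fields which satisfy (\ref{star}) in the sense of Proposition \ref{identity}. Then $a\equiv0$ or $b\equiv0$.
\end{proposition}

\begin{proof}
Suppose that neither vanishes identically. Let $\delta_0$ be given by Lemma \ref{outer} and $\tau$ by Lemma \ref{delay}.

\emph{Normalization.} Write $a=\gamma v$, where $v$ is a radiated field. By (\ref{res}) and interior regularity outside $\overline D$, the norm $\|v(s)\|_{C^1(\overline A)}$ is polynomially bounded for $\re s\ge1$. Multiplying $v$ by a scalar holomorphic function preserves both (\ref{star}) and the equation in $A$. After multiplying by a negative power of $s$, we may assume that this norm is $O(|s|^{-2})$.

Then $a$ is the Laplace transform of a non-zero continuous function $\check a:\R\to C(S)$, which vanishes for $t\le0$ and is $O(e^t)$. Multiply $v$ by $e^{t_0s}$, where $t_0=\inf\operatorname{supp}\check a$. Now the support of $\check a$ begins at $0$, and
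\begin{equation}\label{norm}
\|a(s)\|_{C(S)}\le C\quad(\re s\ge2),\qquad
\|v(s)\|_{C^1(\overline A)}\le C|s|^{-2}\quad(\re s=2).
\end{equation}
We normalize $b$ in the same way.

\emph{Choice of a probe.} There are times $t_1,t_2<\tau/2$ with $\check a(t_1)\ne0$ and $\check b(t_2)\ne0$. Any two points of $S$ lie on a great circle, so there is a great circle on which neither function vanishes identically. A vector space is not the union of two proper subspaces, so some real smooth weight $w$ gives
\begin{equation}\label{early}
\mu(\check a(t_1))\ne0,\qquad \mu(\check b(t_2))\ne0 .
\end{equation}
This condition is open, so we may take the probe $(\zeta,w)$ from our countable set. It equals $(\zeta_j,w_j)$ for infinitely many $j$. Since $q\in\mathscr Q_*$, we get a sequence $L\to\infty$ along which Lemmas \ref{inner} and \ref{outer} apply to $q$ with this probe. Define
\[
g_L(s)=\langle b(s),\Pi_La(s)\rangle=\langle\Pi_Lb(s),\Pi_La(s)\rangle .
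\]
We verify the hypotheses of Lemma \ref{delay} with $\kappa_L=\kappa^2$. The condition on $\kappa_L$ follows from (\ref{size}), and a) follows from (\ref{norm}).

\emph{Low frequencies.} Lemma \ref{inner} and (\ref{norm}) give b). For fixed real $s>2$, Lemmas \ref{inner} and \ref{beam} give
\begin{equation}\label{limit}
\kappa^{-2}g_L(s)\longrightarrow\tfrac12\,s^4\mu(a(s))\,\mu(b(s)).
\end{equation}

\emph{Resonances.} Put $J_0=\sum_{l\ne L}F_l^{-1}\Pi_l$. By Lemma \ref{outer}, this operator is holomorphic on $V_m$ with norm at most $e^{-\delta_0L}$. The same bound holds for $J$ on $\Gamma_m$. Also $\|G\|\le C$ on $\Sigma$, by (\ref{res}). So for large $L$ the function
\[
H=\big\langle b,J_0(1-GJ_0)^{-1}a\big\rangle
\]
is holomorphic on $V_m$, and by continuity (\ref{star}) holds on all of $\Gamma_m$. On that curve
\[
J(1-GJ)^{-1}-J_0(1-GJ_0)^{-1}=F_L^{-1}(1-J_0G)^{-1}\Pi_L(1-GJ)^{-1}.
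\]
Pair this with $a$ and $b$, use (\ref{star}), and multiply by $F_L$. The result is
\[
g_L+F_LH=O(e^{-\delta_0L})\qquad\text{on }\Gamma_m,
\]
uniformly in $m$. The left side is holomorphic on $V_m$, so the bound also holds inside $\Gamma_m$. Since $F_L(s_m)=0$, we obtain c).

\emph{The contradiction.} By Lemma \ref{delay} and (\ref{limit}), the product $\mu(a)\mu(b)$ is $O(e^{-\tau s})$ on the real axis. It is bounded for $\re s\ge2$. The Phragm\'en--Lindel\"of principle, applied in each quadrant, shows that $e^{\tau s}\mu(a)\mu(b)$ is bounded for $\re s\ge2$. Hence the convolution $\mu(\check a)*\mu(\check b)$ vanishes for $t<\tau$. By Titchmarsh's theorem \cite{Tit}, the left endpoint of the support of a convolution on a half-line is the sum of the left endpoints of the supports of the factors. By (\ref{early}) this sum is at most $t_1+t_2<\tau$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
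Let $a$ and $b$ be as in Proposition \ref{identity}. Since $f_1\ne0$, Lemma \ref{standard} a) gives $a\not\equiv0$. By Proposition \ref{nondeg}, $b\equiv0$ for every $Y\in L^2(S)$. Thus $G_1=G_2$, and $c_1=c_2$ by Lemma \ref{standard} b). We saw in the proof of Proposition \ref{identity} that $R_1(n_1f_1)=R_2(n_2f_2)$ outside $\overline D$. So Lemma \ref{standard} a) applies to $f_1-f_2$ and gives $f_1=f_2$.
\end{proof}

In the terms of \cite{FH}, the theorem reads as follows.

\begin{corollary}
Every $C^\infty$ neighborhood of $0$ contains a coating $q$ such that the ranges of $\mathcal L_{c_1}$ and $\mathcal L_{c_2}$ meet only in $0$ for all distinct acoustic profiles $c_1,c_2$ with coating $q$.
\end{corollary}

The form of the equation inside $D$ mattered only in Lemma \ref{standard}. The same coatings therefore serve for bodies with variable density or anisotropy.

\begin{theorem}\label{general}
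Let $q\in\mathscr Q_*$. For $i=1,2$ let the function $n_i$ and the real symmetric matrix $M_i$ be bounded, measurable and uniformly positive. Assume that, outside $D$, $n_i=1+q$ and $M_i$ is the identity. Let $u_i$ solve
\[
n_i\partial_t^2u_i=\dv(M_i\nabla u_i)
\]
with Cauchy data $(f_i,0)$, where $f_i\in H^1$ is supported in $\overline D$. If $u_1=u_2\not\equiv0$ on $\partial\Omega\times\R_+$, then the operators $s^2n_i-\dv(M_i\nabla)$ in $B$ have the same Dirichlet-to-Neumann map for every $s$ with $\re s>0$.
\end{theorem}

\begin{proof}
Let $P_i(s)$ now denote these operators. Estimate (\ref{res}) and the symmetry of $R_i$ are unchanged. The meromorphic continuation in Lemma \ref{cont} holds with values in $H^1_{\mathrm{loc}}$, by the theorem for black box perturbations of the Laplacian in \cite{SZ}. The form of $\Pi_lv$ persists by analytic continuation. Propositions \ref{identity} and \ref{nondeg} then hold with the same proofs. If $a\equiv0$, then $u_1$ vanishes outside $B$, and so outside $\overline D$ by unique continuation, contrary to the hypothesis. Hence $G_1=G_2$. Finally, $G_i^{-1}$ is the sum of the interior Dirichlet-to-Neumann map and the exterior one, and the latter depends only on $q$.
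\end{proof}

\begin{remark}
Theorem \ref{general} reduces one passive measurement to the inverse problem with all boundary measurements. For example, a smooth density and a smooth speed are both determined when $d\ge3$ by \cite{Nac}, and a smooth Riemannian metric is determined up to isometry by \cite{BK}.
\end{remark}

\begin{remark}\label{needed}
Theorem \ref{general} is false for $q=0$, and for every radial $q$. Take $n_1=n_2=1+q$ and $M_1=\mathrm{Id}$, and put
\[
M_2=\mathrm{Id}+\chi(r)(\mathrm{Id}-\theta\otimes\theta),
\]
where $\chi\in C_0^\infty((0,r_0))$ is non-negative and not zero. Radial waves are the same in both media. The Dirichlet-to-Neumann maps differ, since for $s>0$ the energy of a solution of degree $l\ge1$ with given boundary values is strictly larger for $M_2$.
\end{remark}

\section{Conclusion}

A fixed, thin and weak coating makes the sound speed and the source of every body inside it identifiable from one thermoacoustic record. Finch and Hickmann showed that equal data give one solution of the interior transmission problem at each frequency. Inside the coating, equal data force every solution for one medium to share its Cauchy data with a solution for the other. For this reason no condition on the contrast is needed.

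The theorem concerns uniqueness only. Its proof uses the record for all positive times and exponentially small effects, and it gives no stability estimate. The sources must lie inside the coating. The problem with an exactly homogeneous background remains open, although that background is a $C^\infty$ limit of backgrounds for which it is now solved. By Remark \ref{needed}, a proof for $q=0$ would have to use the particular form of (\ref{wave}) inside the body, as the argument of Sections 3--6 does not.

\section{Appendix}

\subsection{Proof of Lemma \ref{delay}}

We may assume $C=1$. The constants $C_1,C_2,C_3,\eta,\delta$ below depend only on $\delta_0$, and $L$ is large.

We first pass from smallness at points to smallness on a disc. Let $0<\eta<\delta_0$ be small, and put
\[
k=\lfloor\eta L\rfloor,\qquad E=\{s:|s-s_0|\le k\}.
\]
Interpolate $g_L$ at $s_0,\dots,s_k$. By the spacing condition, the $m$th Lagrange basis polynomial is bounded on $E$ by $(C_1k)^k/(m!\,(k-m)!)$. So by c) the interpolating polynomial is at most $C_2^ke^{-\delta_0L}$ on $E$. The circle $|s-s_0|=L/10$ lies in the half-plane. Hermite's formula on this circle, together with a), bounds the remainder on $E$ by $(C_2\eta)^k$. Fixing $\eta$ small enough, we get
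\[
|g_L|\le e^{-\delta L}\quad\text{on }E .
\]

Let
\[
\mathcal G(s)=\log\left|\frac{s+\bar s_0-4}{s-s_0}\right|
=\frac12\log\Big(1+\frac{4(\re s-2)(\re s_0-2)}{|s-s_0|^2}\Big)
\]
be the Green's function of the half-plane. Outside $E$ it satisfies $0\le\mathcal G\le C_3$. Let $\mathcal H$ be the harmonic measure, in the half-plane, of the part of the boundary where $|\im s|>(\log L)^2$. The function
\[
\log\frac{|g_L|}{\kappa_L}-\mathcal H\log\frac1{\kappa_L}+\frac{\delta L}{2C_3}\,\mathcal G
\]
is subharmonic and bounded above in the half-plane with $E$ removed. By a) and b) it is non-positive on the line $\re s=2$, except possibly at two points. It is non-positive on $\partial E$ because $\log(1/\kappa_L)=o(L)$. By the maximum principle it is non-positive throughout.

Now fix a real $s>2$. We have $\mathcal H(s)\le(s-2)/(\log L)^2$, so $\mathcal H(s)\log(1/\kappa_L)\to0$. Since $s_0\in\Sigma$, we also have $L\,\mathcal G(s)\ge s-2$ for large $L$. The lemma follows with $\tau=\delta/(2C_3)$. \qed

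\end{document}
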